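# Finite Matrices, Laplacian Growth and Operator Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the past decades Laplacian growth has acquired two non-commutative descriptions, one by random normal matrices and one by hyponormal operators with rank-one self-commutator. In this article we join them through finite matrices. Every monic polynomial of degree $N$ is the characteristic polynomial of an essentially unique matrix $Z$ whose self-commutator has rank one up to a scalar $\hbar$. We prove that $Z$ computes the quadrature domain of its own eigenvalues. A determinant gives the potential of the domain with uniform error $2\hbar(1+\log(N+1))$, and the coefficient 2 is optimal. The resolvent gives the distance to the domain, and the mixed moments approximate those of its hyponormal operator at the rate $\log N/N$. No regularity of the boundary is needed. As an application, we obtain the hyponormal operator of a droplet directly from the normal matrix ensemble.

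## 1. Introduction

Since Richardson's work on Hele-Shaw flow [2], planar growth has been tied to a widening circle of subjects: quadrature domains and balayage [3, 4], integrable hierarchies [5], and two non-commutative theories. In the first of these, the growing domain is the support of the eigenvalues of a large random normal matrix [6, 7, 8]. In the second, it is the spectrum of a Hilbert space operator $T$ whose self-commutator $[T^*,T]$ is positive and of rank one [9, 10, 11].

Mineev, Putinar and Teodorescu [1] connect each theory to Laplacian growth. At the start of their Section 6 they raise the problem of relating the two directly. An evident obstacle is that a finite matrix cannot have a non-zero positive self-commutator. The finite matrices used on the operator side in [1, 11] are compressions of $T$, so they presuppose the domain or its mixed moments. Pal and Yakubovich [12] showed that the pseudospectra of any operator can be approximated by those of some finite matrices, but this general existence theorem does not involve the growth problem.

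We work with $N\times N$ matrices $Z$ and vectors $\xi\in\mathbb C^N$ satisfying
$$[Z^*,Z]=\xi\xi^*-\hbar I,\qquad \hbar>0. \tag{1}$$
This is the constraint of the Chern–Simons matrix model of Polychronakos [13], who found its circular and annular droplets and their infinitesimal deformations. It also describes the vortex moduli space of Hanany and Tong [14], and it is a real form of the Calogero–Moser rank-one condition [15]. Its solutions are known to be parametrized by their eigenvalues. To our knowledge, the shape that corresponds to a general spectrum has not been determined.

We determine it, for every spectrum and with explicit errors. Put a mass $\pi\hbar$ at each eigenvalue of $Z$, and sweep these masses out to unit density, obtaining a quadrature domain $\Omega$. With $\Lambda=1+\log(N+1)$, we prove that for all $z\in\mathbb C$
$$0\le \hbar\log\det\big[(Z-z)^*(Z-z)+\hbar\big]-\frac1\pi\int_\Omega\log|z-\zeta|^2\,dA(\zeta)\le2\hbar\Lambda,$$
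$$\Big|\,\|(Z-z)^{-1}\|^{-1}-\operatorname{dist}(z,\Omega)\Big|\le5\sqrt{\hbar\Lambda}.$$
Moreover, $(Z,\xi)$ approximates the hyponormal operator of $\Omega$ in all mixed moments. The same balayage is known to be the scaling limit of lattice aggregation models [19]. Here it is produced by a single algebraic equation.

Section 2 contains the linear algebra of (1), including an exact Toda equation. Section 3 proves the two inequalities and the optimality of the first. Section 4 treats the operator limit, and Section 5 applies it to Laplacian growth and to normal matrix ensembles. We end with consequences for Calogero particles and for vortices.

## 2. Matrix Droplets

### 2.1 Existence and uniqueness

We call a solution $(Z,\xi)$ of (1) a *matrix droplet*. Taking the trace gives $\|\xi\|^2=t$, where $t=N\hbar$. The following fact is a special case of the theorem of King [17], see also [18]. We include the short proof.

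**Proposition 1.** *Every monic polynomial $P$ of degree $N$ is the characteristic polynomial of a matrix droplet, unique up to unitary equivalence. The vector $\xi$ is cyclic for $Z$.*

*Proof.* Let $K$ be a $Z$-invariant subspace containing $\xi$. The trace of $[Z^*,Z]$ over $K^\perp$ is the squared Hilbert–Schmidt norm of the off-diagonal block of $Z$. By (1) it also equals $-\hbar\dim K^\perp$. Hence $K^\perp=0$, and $\xi$ is cyclic.

Let $J$ be multiplication by $z$ on $\mathbb C[z]/(P)$ in the monomial basis, and let $e=1$. The cyclic pairs with characteristic polynomial $P$ are the pairs $(Z,\xi)=(GJG^{-1},Ge)$ with $G$ invertible. Consider
$$\Psi(G)=\|Z\|_2^2+\|\xi\|^2-\hbar\log|\det G|^2 .$$
The columns of $G$ are $\xi,Z\xi,\dots,Z^{N-1}\xi$, so $G$ is bounded by a polynomial in $\|Z\|_2+\|\xi\|$. The sublevel sets of $\Psi$ are therefore compact in $GL_N$, and a minimum exists. For Hermitian $H$, the derivative of $\Psi(e^{xH}G)$ at $x=0$ is $2\operatorname{Tr}H([Z,Z^*]+\xi\xi^*-\hbar)$. Thus the critical points are exactly the solutions of (1).

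Up to a unitary, two solutions correspond to $G$ and $e^HG$. In an eigenbasis of $H$, with eigenvalues $h_i$,
$$\Psi(e^{xH}G)=\sum|Z_{ij}|^2e^{2x(h_i-h_j)}+\sum|\xi_i|^2e^{2xh_i}+\text{an affine function of }x .$$
This is convex and stationary at $x=0$ and $x=1$, so its second derivative vanishes on $[0,1]$. Then $H$ commutes with $Z$ and annihilates $\xi$, which forces $H=0$. ∎

### 2.2 Singular values and the Toda lattice

Dividing $Z$, $\xi$ and $z$ by $\sqrt\hbar$ reduces (1) to the case $\hbar=1$. We use this normalization in the present subsection and in the proofs of Section 3.

Let $X=Z-z$, and let $\lambda_1\le\dots\le\lambda_N$ be the common eigenvalues of $X^*X$ and $XX^*$. Equation (1) reads
$$X^*X+1=XX^*+\xi\xi^*. \tag{2}$$
Eigenvalues interlace under a positive rank-one perturbation. Hence $\lambda_j+1\le\lambda_{j+1}$, and
$$\lambda_j\ge j-1. \tag{3}$$

Put $\tau_s(z)=\det(X^*X+s)$, so that $\tau_0=|P|^2$. By (2) and (3), for $s>0$,
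$$F_s:=\frac{\tau_{s+1}}{\tau_s}=\prod_j\Big(1+\frac1{\lambda_j+s}\Big)=1+\langle(XX^*+s)^{-1}\xi,\xi\rangle,\qquad 1<F_s\le1+\frac Ns. \tag{4}$$
Off the spectrum we also write
$$F=F_0=1+\|(Z-z)^{-1}\xi\|^2 .$$
This last expression is invariant under the scaling, and defines $F$ for every $\hbar$.

Determinants built from rank-one conditions are a familiar source of tau functions [15, 16], and the next identity belongs to that family. What we need is its combination with (3). Throughout, $\partial\bar\partial=\Delta/4$.

**Proposition 2.** *For $s\ge1$,*
$$\rho_s:=\partial\bar\partial\log\tau_s=s\Big(1-\frac{\tau_{s+1}\tau_{s-1}}{\tau_s^2}\Big)=s\Big(1-\prod_j\Big[1-\frac1{(\lambda_j+s)^2}\Big]\Big), \tag{5}$$
*and $0<\rho_s\le1$.*

*Proof.* By continuity we may take $\sigma=s-1>0$. Write $K=XX^*$. Differentiating twice, and using $X(X^*X+s)^{-1}X^*=1-s(K+s)^{-1}$, we find
$$\rho_s=s\operatorname{Tr}\big[(X^*X+s)^{-1}(K+s)^{-1}\big].$$
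By (2), $X^*X+s=K+\sigma+\xi\xi^*$. The formula for the inverse of a rank-one perturbation gives
$$\frac{\rho_s}{s}=\operatorname{Tr}\big[(K+\sigma)^{-1}(K+s)^{-1}\big]-\frac{\langle(K+\sigma)^{-2}(K+s)^{-1}\xi,\xi\rangle}{F_\sigma}.$$
By the product formula in (4), the trace equals $-F'_\sigma/F_\sigma$, where the prime denotes $d/d\sigma$. The partial fraction expansion
$$\frac1{x^2(x+1)}=\frac1{x^2}-\frac1x+\frac1{x+1}$$
shows that the numerator equals $-F'_\sigma-F_\sigma+F_s$. Hence $\rho_s/s=1-F_s/F_\sigma$, which is (5).

The product in (5) is less than 1. By (3) it is at least $\prod_{i\ge0}[1-(s+i)^{-2}]=(s-1)/s$. ∎

The case $s=1$ will be used in the form
$$1-\rho_1=\frac{F_1|P|^2}{\tau_1}=\frac{F_1}{F},\qquad 1<F_1\le N+1. \tag{6}$$
Thus the density $\rho_1$ never exceeds 1, and it is nearly saturated wherever the resolvent is large.

**Example: the disk.** For $P=z^N$ we have the droplet of [13]: $Ze_j=\sqrt{N-1-j}\,e_{j+1}$ for $0\le j<N$, and $\xi=\sqrt N e_0$. Here $\tau_1=N!\sum_{j\le N}|z|^{2j}/j!$, a multiple of the diagonal of the Ginibre kernel.

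## 3. Quadrature Domains

### 3.1 Partial balayage

For a compactly supported positive measure $\mu$, put $\Phi_\mu(z)=\int\log|z-a|^2d\mu(a)$. For a density $g$ we write $\Phi_g$ for the potential of $g\,dA/\pi$, so that $\partial\bar\partial\Phi_g=g$. For a set $D$ we write $\Phi_D$ when $g=\chi_D$.

We recall the basic theorem on partial balayage [3, 4]. *There is a unique compactly supported density $g=\operatorname{Bal}\mu$, with $0\le g\le1$ and $\int g\,dA=\pi\mu(\mathbb C)$, such that*
$$\Phi_g\ge\Phi_\mu\ \text{ everywhere},\qquad g=1\ \text{ a.e. on }\ \Omega=\{\Phi_g>\Phi_\mu\}. \tag{7}$$
*If $\mu$ is a finite sum of point masses, then $g=\chi_\Omega$.* In that case the bounded open set $\Omega$ is the quadrature domain for subharmonic functions of the measure $\pi\mu$.

We shall use the following comparison principle.

(C) *If $V$ is continuous, $\partial\bar\partial V\le1$ and $V\ge\Phi_\mu$, then $V\ge\Phi_g$.*

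Indeed, $V-\Phi_g$ is superharmonic in $\Omega$ and non-negative outside it.

From now on $a_1,\dots,a_N$ are the zeros of $P$, and $\Omega$ is the quadrature domain defined by $\mu=\hbar\sum\delta_{a_j}$. It has area $\pi t$ and contains every $a_j$. The function
$$u=\Phi_\Omega-\hbar\log|P|^2$$
is positive in $\Omega$ and zero elsewhere. Applying (C) to the potential of the density $N^{-1}\sum_j\chi_{B(a_j,\sqrt t)}$ gives
$$\Omega\subset U:=\bigcup_jB(a_j,\sqrt t). \tag{8}$$

### 3.2 The potential as a determinant

Equation (6) plays the role of a penalized obstacle problem. Logarithmic errors for such penalizations are known in other settings, see Berman [20].

**Theorem 1.** *For every $P$, every $\hbar>0$ and every $z\in\mathbb C$,*
$$0\le\hbar\log\det\big[(Z-z)^*(Z-z)+\hbar\big]-\Phi_\Omega(z)\le2\hbar\Lambda. \tag{9}$$
*Equivalently, $e^{u/\hbar}\le F\le e^2(N+1)^2e^{u/\hbar}$ off the spectrum.*

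*If $N\ge4$ is a perfect square, there is a $P$ for which the supremum of the middle term of (9) is at least $\hbar(2\log N-2\log\log N-C)$, with $C$ an absolute constant.*

*Proof of (9).* Let $\hbar=1$ and $v=\log\tau_1-\Phi_\Omega$. Since $\rho_1\le1$ and $\tau_1\ge|P|^2$, principle (C) gives $v\ge0$.

The function $v$ is continuous and tends to zero at infinity. So $G=\{v>2\log(N+1)\}$ is open and bounded. We have $|P|^2/\tau_1=e^{-u-v}\le e^{-v}$, and (6) gives
$$1-\rho_1\le\varepsilon:=\frac1{N+1}\quad\text{on }G .$$
Since $\log\tau_1=N\log|z|^2+O(1/|z|)$, we have $\int\rho_1dA=\pi N$. Therefore the area of $G$ is at most $\pi N/(1-\varepsilon)=\pi(N+1)$. Also $\partial\bar\partial v=\rho_1-\chi_\Omega\ge-\varepsilon$ on $G$.

Let $y=\max(v-2\log(N+1),0)$, and let $y$ attain its maximum $m$ at $z_0$. The function $y+\varepsilon|z-z_0|^2$ is subharmonic in $G$. It is at least $\varepsilon|z-z_0|^2$ everywhere, with equality off $G$, so it is subharmonic in the plane. Averaging over the disk of center $z_0$ and area $2\pi(N+1)$ gives $m\le m/2+1$. Hence $m\le2$, which proves (9). ∎

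### 3.3 Optimality

For the disk of Section 2.2, $v(0)$ is only about $\frac12\log N$. The full error occurs when the zeros already have the critical density. We now prove the last assertion of Theorem 1. The letter $C$ denotes absolute constants.

**The polynomial.** Let $N=m^2$ and $B=\{|z|<m\}$. Put
$$P=\prod_{k=1}^m(z^{n_k}-b_k^{n_k}),\qquad n_k=2k-1,\qquad n_k\log b_k^2=\int_{(k-1)^2}^{k^2}\log x\,dx ,$$
so that $k-1<b_k<k$. The mean of $\log|P|^2$ over the circle of radius $|z|$ is
$$\mathcal M=\sum_k n_k\log\max(|z|^2,b_k^2),$$
while $\Phi_B=\int_0^N\log\max(|z|^2,x)\,dx$.

The $k$-th ring contributes equally to $\mathcal M$ and to $\Phi_B$ unless $k-1<|z|<k$. In that case both contributions lie between $n_k\log b_k^2$ and $n_k\log k^2$, which differ by at most 6. Hence $|\mathcal M-\Phi_B|\le6$, and $\mathcal M=\Phi_B$ on $\partial B$.

Next, $\log|P|^2\le\mathcal M+2\sum\theta_k^{n_k}$, where $\theta_k=\min(|z|/b_k,\,b_k/|z|)$. We have
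$$\theta_k^{n_k}\le e^{-\min(k,\,|z|-k)/2}\ \ (k\le|z|),\qquad\theta_k^{n_k}\le e^{-(k-1-|z|)}\ \ (k\ge|z|+1),$$
and at most one index remains. So $\log|P|^2\le\Phi_B+C$, and (C) gives $\Phi_\Omega\le\Phi_B+C$.

**The Toda chain.** Let $\Theta=\sup v$, which is at most $2\Lambda$. For integers $k\ge1$ put $f_k=\log\tau_k-\Phi_B$ and $\epsilon_k=1-\rho_k\ge0$. Then $f_1\le\Theta+C$, and (4) gives $f_k\le Ck\log N$.

In $B$ we have $\partial\bar\partial f_k=-\epsilon_k$. The mean of $f_k$ on $\partial B$ is non-negative, because $\tau_k\ge|P|^2$. Let $d\omega=(\pi N)^{-1}\log(N/|z|^2)\,dA$, a probability measure on $B$. Green's formula at the origin gives
$$\int\epsilon_k\,d\omega\le\frac{f_k(0)}N\le\frac{Ck\log N}{N}. \tag{10}$$

By (5), $F_k/F_{k-1}=(k-1+\epsilon_k)/k$. Take $n=\lfloor N/\log N\rfloor$. Since $F_n>1$,
$$\log F_1\ge\log n-\sum_{k=2}^n\frac{\epsilon_k}{k-1},$$
and (10) yields $\int\log F_1\,d\omega\ge\log n-C$.

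By (6), $\log\epsilon_1=\log F_1+(\log|P|^2-\Phi_B)-f_1$. As $\omega$ is radial, the bracket has integral at least $-6$. Jensen's inequality and (10) now give
$$\log\frac{C\log N}{N}\ge\int\log\epsilon_1\,d\omega\ge\log n-\Theta-C .$$
Thus $\Theta\ge2\log N-2\log\log N-C$. ∎

### 3.4 The resolvent and the free boundary

For a hyponormal operator, the reciprocal of the resolvent norm is the distance to the spectrum. A matrix droplet satisfies the same relation approximately, with $\Omega$ in place of its spectrum. Let $\sigma(z)$ be the least singular value of $Z-z$.

**Theorem 2.** *For every $P$, every $\hbar>0$ and every $z\in\mathbb C$,*
$$\operatorname{dist}(z,\Omega)-5\sqrt{\hbar\Lambda}\ \le\ \sigma(z)\ \le\ \operatorname{dist}(z,\Omega)+2\sqrt{\hbar\Lambda}.$$

The upper bound uses the non-degeneracy argument for the obstacle problem [21]. The lower bound adapts the proof that a hyponormal operator has norm equal to its spectral radius [22].

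*Proof of the upper bound.* Let $\hbar=1$. Since $\sigma$ is 1-Lipschitz, it suffices to treat a point $z_0\in\Omega$ with $\delta=\sigma(z_0)/2>0$. On the closed disk of center $z_0$ and radius $\delta$ we have $\sigma\ge\delta$, so the disk contains no $a_j$.

The function $u-|z-z_0|^2$ is harmonic in $\Omega\cap B(z_0,\delta)$, positive at $z_0$, and non-positive on $\partial\Omega$. Hence $u(z_1)>\delta^2$ at some point with $|z_1-z_0|=\delta$. By Theorem 1,
$$\delta^2<\log F(z_1)\le\log(1+N/\delta^2).$$
So either $\delta<1$ or $\delta^2<\log(N+1)$. In both cases $\delta^2\le\Lambda$.

*Proof of the lower bound.* Off $\Omega$, Theorem 1 gives $1/\lambda_1\le F\le e^{2\Lambda}$. The resolvent therefore has norm at most $e^\Lambda$ there.

Let $d=\operatorname{dist}(z,\Omega)>0$, and let $\Gamma$ be the boundary of $U\setminus\overline{B(z,d)}$, with $U$ as in (8). This contour surrounds the spectrum and avoids $\Omega$. It consists of circular arcs of total length at most $4\pi N^{3/2}$. Cauchy's formula on $\Gamma$ gives
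$$\|X^{-n}\|\le2N^{3/2}e^\Lambda d^{-n}\le e^{3\Lambda}d^{-n},\qquad n\ge1. \tag{11}$$

On the other hand, (2) implies $XX^*\le X^*X+1$. For every vector $y$, then,
$$\|Xy\|^4\le\|X^*Xy\|^2\|y\|^2\le\big(\|X^2y\|^2+\|Xy\|^2\big)\|y\|^2 .$$
Choose a unit vector $x$ with $\|X^{-1}x\|^2=1/\lambda_1$, and put $q_k=\|X^{1-k}x\|^2/\|X^{-k}x\|^2$. Then $q_1=\lambda_1$. The last inequality, with $y=X^{-k-1}x$, says that $q_{k+1}\le q_k+1$. Consequently $\|X^{-n}\|^2\ge(\lambda_1+n-1)^{-n}$.

Comparing with (11), and writing $c^2=6\Lambda$, we get
$$\lambda_1+n-1\ge d^2e^{-c^2/n}\ge d^2-c^2d^2/n .$$
The choice $n=\lceil cd\rceil$ gives $\lambda_1\ge d^2-2cd$. Hence $\sigma\ge d-2c$, and $2c<5\sqrt\Lambda$. ∎

Letting $z\to\infty$ along a ray in Theorem 2, we obtain for every $\theta$
$$\Big|\lambda_{\max}\big(\operatorname{Re}(e^{-i\theta}Z)\big)-\sup_{\zeta\in\Omega}\operatorname{Re}(e^{-i\theta}\zeta)\Big|\le5\sqrt{\hbar\Lambda}. \tag{12}$$
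The norm of a matrix is at most twice its numerical radius, and $\hbar\Lambda\le2t$. So (8) and (12) imply
$$\|Z\|\le2\max|a_j|+17\sqrt t. \tag{13}$$

## 4. Operator Theory

### 4.1 The principal function

We recall the following theorem [9, 10], see also [1, Sections 5.4–5.5]. *For each non-zero, compactly supported measurable $g:\mathbb C\to[0,1]$ there is an irreducible operator $T=T_g$, unique up to unitary equivalence, such that $[T^*,T]=\eta\eta^*$ and, for large $|z|$,*
$$1-\|(T^*-\bar z)^{-1}\eta\|^2=\exp\Big(-\frac1\pi\int\frac{g\,dA}{|\zeta-z|^2}\Big).$$
The function $g$ is the principal function of $T$, and its essential support is the spectrum of $T$.

Since $(T-z)^*(T-z)=(T-z)(T-z)^*+\eta\eta^*$, the left side is the reciprocal of $1+\|(T-z)^{-1}\eta\|^2$. Polarizing, we get
$$1+\langle(T-z)^{-1}\eta,(T-w)^{-1}\eta\rangle=\exp\Big(\frac1\pi\int\frac{g\,dA}{(\zeta-z)(\bar\zeta-\bar w)}\Big). \tag{14}$$
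By irreducibility, the numbers $\langle W(T,T^*)\eta,\eta\rangle$, where $W$ runs over the words in two letters, determine $(T,\eta)$ up to unitary equivalence.

### 4.2 Mixed moments

**Theorem 3.** *Let $R^{-1}\le t\le R$ and $|a_j|\le R$, and let $(T,\eta)$ have principal function $\chi_\Omega$. For every word $W$ there is a constant $C$, depending only on $W$ and $R$, such that*
$$\Big|\hbar\operatorname{Tr}W(Z,Z^*)-\frac1\pi\int_\Omega W(\zeta,\bar\zeta)\,dA\Big|\le C\frac{\Lambda}{N}, \tag{15}$$
$$\big|\langle W(Z,Z^*)\xi,\xi\rangle-\langle W(T,T^*)\eta,\eta\rangle\big|\le C\frac\Lambda N. \tag{16}$$

*Proof.* We restore $\hbar=t/N$, and allow implied constants to depend on $W$ and $R$. By (13), $\|Z\|\le M:=2R+17\sqrt R$.

**Ordering.** The trace norm of $[Z^*,Z]$ is at most $2t$. Exchanging two adjacent letters in a word of length $\ell$ therefore changes $\hbar\operatorname{Tr}$ by at most $2t\hbar M^{\ell-2}$.

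For a power series $\varphi$ in $\zeta,\bar\zeta$, write $[\varphi]=\hbar\operatorname{Tr}\varphi(Z,Z^*)$, with all adjoints placed on the left. To obtain (15), it suffices to compare $[\varphi_0]$ with $\pi^{-1}\int_\Omega\varphi_0\,dA$ for a monomial $\varphi_0$. For functions harmonic in $|\zeta|<5M$ the two quantities agree exactly, because $\Phi_\Omega=\hbar\log|P|^2$ near infinity.

**A linear equation.** For $s\ge\hbar$ let $f(z,s)=\hbar\log\det(X^*X+s)$. Put $x_j=\hbar^2/(\lambda_j+s)^2$ and $S=\sum x_j$. Now (3) reads $\lambda_j\ge(j-1)\hbar$, so $S\le2\hbar/s$. By (5),
$$\partial\bar\partial f=\frac s\hbar\Big(1-\prod(1-x_j)\Big),\qquad f_{ss}=-\frac S\hbar .$$
Since $|1-\prod(1-x_j)-S|\le S^2/2$, the first estimate below follows. The second is a consequence of (3):
$$|\partial\bar\partial f+sf_{ss}|\le\frac{2\hbar}s,\qquad0\le\hbar f_s(z,\hbar)\le\hbar\Lambda. \tag{17}$$

**Green's formula.** Let $p=\partial\bar\partial\varphi_0$. The polynomial
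$$q(z,s)=\sum_{j\ge0}\frac{(-s)^j(\partial\bar\partial)^jp(z)}{j!\,(j+1)!}$$
satisfies $\partial\bar\partial q+(sq)_{ss}=0$. Put $\psi=q\,\kappa(|z|^2+s)$, where $\kappa$ is smooth, equal to 1 on $[0,25M^2]$ and to 0 beyond $50M^2$. For $s\ge0$, the function $k=\partial\bar\partial\psi+(s\psi)_{ss}$ is supported in the shell $25M^2\le|z|^2+s\le50M^2$.

For smooth $h$ and $s_0>0$, integration by parts gives
$$\iint_{s>s_0}\psi\,(\partial\bar\partial h+sh_{ss})\,dA\,ds=\iint_{s>s_0}kh\,dA\,ds+\int\big[(s\psi)_sh-s\psi h_s\big]_{s=s_0}dA. \tag{18}$$

First take $h=\log(|z-\zeta|^2+s)$, for which the left side vanishes, and let $s_0\to0$. We find
$$\varphi(\zeta):=\frac1\pi\int\psi(z,0)\log|z-\zeta|^2dA(z)=-\frac1\pi\iint_{s>0}k\log(|z-\zeta|^2+s)\,dA\,ds. \tag{19}$$
In $|\zeta|<5M$ we have $\partial\bar\partial\varphi=p$, so $\varphi-\varphi_0$ is harmonic there.

Next take $h=f$ and $s_0=\hbar$. By (17), the left side of (18) and the term containing $h_s$ are $O(\hbar\Lambda)$. By Theorem 1, $f(z,\hbar)=\Phi_\Omega(z)+O(\hbar\Lambda)$. Using Fubini's theorem, we obtain
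$$\frac1\pi\int_\Omega\varphi\,dA=\frac1\pi\int\psi(z,0)\Phi_\Omega\,dA=-\frac1\pi\iint_{s>\hbar}kf\,dA\,ds+O(\hbar\Lambda). \tag{20}$$

On the shell,
$$f=t\log(|z|^2+s)+\hbar\operatorname{Tr}\log(1+Y),\qquad Y=\frac{Z^*Z-\bar zZ-zZ^*}{|z|^2+s}.$$
The norms of the three terms of $Y$ add up to at most $1/25+2/5<1/2$. Expand the logarithm and order every word. The total cost is $O(\hbar\sum n2^{-n})=O(\hbar)$. Hence $f=[\log(|z-\cdot|^2+s)]+O(\hbar)$ uniformly on the shell, and both sides are bounded there.

By (19), the right side of (20) is thus $[\varphi]+O(\hbar\Lambda)$. Subtracting the harmonic function $\varphi-\varphi_0$ proves (15).

**Vector moments.** Polarizing the two expressions for $F$ gives, for $|z|,|w|\ge2M$,
$$1+\langle(Z-z)^{-1}\xi,(Z-w)^{-1}\xi\rangle=\det\big[1+\hbar(Z^*-\bar w)^{-1}(Z-z)^{-1}\big].$$
This is the determinant familiar from Wilson's Baker function [15]. Since $N\hbar^2=O(\hbar)$, it equals
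$$\exp\big(\hbar\operatorname{Tr}(Z^*-\bar w)^{-1}(Z-z)^{-1}\big)+O(\hbar).$$
Compare Taylor coefficients at infinity with those of (14). The number $\langle T^n\eta,T^m\eta\rangle$ is a fixed polynomial in the moments of $\chi_\Omega\,dA/\pi$. Up to $O(\hbar)$, the number $\langle Z^n\xi,Z^m\xi\rangle$ is the same polynomial in the quantities $[\zeta^i\bar\zeta^j]$. So (15) gives (16) for ordered words.

For a general word, (1) yields
$$\langle W_1ZZ^*W_2\xi,\xi\rangle=\langle W_1Z^*ZW_2\xi,\xi\rangle-\langle W_1\xi,\xi\rangle\langle W_2\xi,\xi\rangle+\hbar\langle W_1W_2\xi,\xi\rangle .$$
The pair $(T,\eta)$ satisfies the same identity without the last term. Induction on the length and on the number of inversions completes the proof. ∎

### 4.3 The continuum limit

We say that a sequence of matrix droplets *converges to $T_g$* if, for every word $W$,
$$\hbar\operatorname{Tr}W(Z,Z^*)\to\frac1\pi\int W(\zeta,\bar\zeta)\,g\,dA,\qquad\langle W(Z,Z^*)\xi,\xi\rangle\to\langle W(T_g,T_g^*)\eta,\eta\rangle .$$

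We shall need Hartogs' lemma [23, Section 3.2]. *If subharmonic functions $h_N$ converge in $L^1_{\rm loc}$ to a subharmonic function $h$, then $\limsup\max_K(h_N-\phi)\le\max_K(h-\phi)$ for compact $K$ and continuous $\phi$.*

**Theorem 4.** *Let $N\to\infty$. Suppose that the eigenvalues stay bounded and that $\mu_N=\hbar\sum\delta_{a_j}$ converges weakly to $\mu\ne0$. Then the matrix droplets converge to $T_g$, where $g=\operatorname{Bal}\mu$. In particular, every irreducible hyponormal operator with rank-one self-commutator is a limit of matrix droplets.*

*Proof.* By (8), the domains $\Omega_N$ lie in a fixed disk. Let $g$ be a weak-star limit point of $\chi_{\Omega_N}$. Along the corresponding subsequence, $\Phi_{\Omega_N}\to\Phi_g$ locally uniformly and $\Phi_{\mu_N}\to\Phi_\mu$ in $L^1_{\rm loc}$. Hence $\Phi_g\ge\Phi_\mu$ almost everywhere, and by subharmonicity everywhere.

By Hartogs' lemma, each compact subset of $\{\Phi_g>\Phi_\mu\}$ eventually lies in $\Omega_N$. So $g=1$ a.e. on this set, and (7) identifies $g$ as $\operatorname{Bal}\mu$.

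The proof of (16) shows that the vector moments of $T_g$ are polynomials in the moments of $g$. The convergence therefore follows from Theorem 3. For the last assertion take $\mu=g\,dA/\pi$, whose balayage is $g$. ∎

## 5. Laplacian Growth and Random Matrices in 2D

### 5.1 Growth from a point source

Let fluid be injected at the origin into a bounded domain $D_0$. After an added area $\pi\theta$, the weak solution is given by [3, 4]
$$\chi_{D(\theta)}=\operatorname{Bal}\big(\chi_{D_0}dA/\pi+\theta\delta_0\big).$$

Suppose first that $D_0$ is the quadrature domain of a polynomial $P_0$. Then $D(n\hbar)$ is the quadrature domain of $z^nP_0$, compare [1, Section 5.1]. One quantum of growth is thus *multiplication of the characteristic polynomial by $z$*. The numbers
$$\hbar\operatorname{Tr}Z^k=\frac1\pi\int_{D(n\hbar)}\zeta^k\,dA,\qquad k\ge1,$$
do not depend on $n$, which is Richardson's law at finite $N$. Theorems 1 and 2 hold at every step, including those at which the boundary is singular or the topology changes.

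For a general $D_0$, choose polynomials $P_0$ whose zeros become equidistributed in $D_0$. By Theorem 4, the matrix droplets of $z^nP_0$ converge to the operator of $D(\theta)$ as $\hbar\to0$ and $n\hbar\to\theta$.

### 5.2 Normal matrix ensembles

As in [7], we confine the eigenvalues to a closed disk $\Sigma$. Fix $t>0$ and let $\hbar=t/N$. The joint density of the eigenvalues is proportional to
$$\prod_{i<j}|a_i-a_j|^2\prod_je^{-Q(a_j)/\hbar},$$
where $Q$ is continuous on $\Sigma$. The case considered in [1] is $Q=|z|^2-V(z)-\overline{V(z)}$.

We assume that there are a compact set $D$ of area $\pi t$ in the interior of $\Sigma$, and a constant $c$, such that
$$Q-\Phi_D\ge c\ \text{ on }\Sigma,\qquad Q-\Phi_D=c\ \text{ on }D. \tag{21}$$
This says that $D$ is the droplet and that the equilibrium density is uniform. Cusps are allowed. By [7, Theorem 4.1], applied to the one- and two-point functions, $\hbar\sum\delta_{a_j}$ converges in probability to $\chi_D\,dA/\pi$.

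Let $P_N$ be the monic orthogonal polynomial of degree $N$ in $L^2(\Sigma,e^{-Q/\hbar}dA)$. The truncated Lax operator $L_N$ is the compression of multiplication by $z$ to the polynomials of degree less than $N$. It acts as multiplication by $z$ modulo $P_N$, so it is similar to the matrix droplet of $P_N$.

**Theorem 5.** *Assume (21), and let $T$ be the hyponormal operator with principal function $\chi_D$.*

*(a) The matrix droplet having the same eigenvalues as the random normal matrix converges to $T$ in probability.*

*(b) If $\mathbb C\setminus D$ is connected, the matrix droplet similar to $L_N$ converges to $T$.*

*Proof.* Part (a) follows from Theorem 4, because the balayage of $\chi_D\,dA/\pi$ is $\chi_D$.

For (b) we use a standard argument of weighted potential theory [24]. The zeros of $P_N$ lie in the numerical range of $L_N$, hence in $\Sigma$. By Theorem 4, it suffices to show that $\operatorname{Bal}\mu=\chi_D$ for every limit point $\mu$ of their measures.

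Choose monic polynomials $\tilde P_N$ of degree $N$ whose zeros become equidistributed in $D$. Hartogs' lemma and (21) give $\hbar\log|\tilde P_N|^2\le Q-c+o(1)$ on $\Sigma$. Since $P_N$ has the least norm among monic polynomials of degree $N$,
$$\int_\Sigma|P_N|^2e^{-Q/\hbar}dA\le e^{(-c+o(1))/\hbar}.$$
The submean inequality on disks of radius $\hbar$ now gives, uniformly on $D$,
$$\hbar\log|P_N|^2\le Q-c+o(1)=\Phi_D+o(1).$$

The difference $\hbar\log|P_N|^2-\Phi_D$ is subharmonic off $D$ and vanishes at infinity. So the bound by $\Phi_D+o(1)$ holds everywhere, and $\Phi_\mu\le\Phi_D$.

On the connected complement of $D$ in the sphere, the subharmonic function $\Phi_\mu-\Phi_D$ attains its maximum 0 at infinity. It therefore vanishes on that complement. Thus $\chi_D$ satisfies (7). ∎

Part (b) does not require the zeros of $P_N$ to have a limit distribution. All their limit points have the same balayage.

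## 6. Other Physical Applications

### 6.1 Calogero particles

The eigenvalues of $\operatorname{Re}Z$ are the positions of the particles of the classical Calogero model in a harmonic trap [13]. In the setting of Theorem 4, their counting measure, multiplied by $\hbar$, converges to the projection of $\operatorname{Bal}\mu\,dA/\pi$ on the real axis. The extreme particles are located by (12). For $P=z^N$ the positions are the scaled Hermite zeros, and one recovers the semicircle law.

### 6.2 Vortices

For each $P$, Taubes [25] proved that there is a unique self-dual vortex solution. Its Higgs field $\phi$ is such that $\log|\phi/P|^2$ is smooth, $|\phi|\to1$ at infinity, and
$$\hbar\,\partial\bar\partial\log|\phi/P|^2=|\phi|^2-1 .$$
The matrices of [14] were proposed as a model for these solutions. Equation (6) compares the two pointwise:

*Away from the zeros of $P$, the Higgs field satisfies $1/F\le|\phi|^2\le(N+1)/F$.*

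To see this, let $\hbar=1$. The function $y=\log(F|\phi|^2)$ extends smoothly to the plane and tends to zero at infinity. By (6),
$$\partial\bar\partial y=|\phi|^2(1-F_1e^{-y}).$$
So $y$ is superharmonic where $y<0$, and subharmonic where $y>\log(N+1)$. By the maximum principle, both sets are empty.

### 6.3 Conclusions

Equation (1) turns the spectrum of a normal matrix into a finite approximation of the hyponormal operator of its balayage. The error in the potential is determined up to a term of order $\hbar\log\log N$.

We do not know whether the logarithms in Theorems 2 and 3 are necessary. The case $N=1$ shows that an error of order $\sqrt\hbar$ must occur in Theorem 2. Our estimates remain valid at cusps, but they do not resolve the Painlevé scaling discussed in [1].
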